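\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\w}{\omega}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\Hinf}{\HT^{\infty}(\St_{\w})}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Functional calculus for $C_{0}$-groups by sampling]{Functional calculus for $C_{0}$-groups\\ by sampling orbits}
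\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the following theorem of Rozendaal. If $-iA$ is the generator of a $C_{0}$-group on a Banach space $X$ of type $p$ and cotype $q$, then $A$ has a bounded $\HT^{\infty}$-calculus from $(X,D(A))_{\frac1p-\frac1q,1}$ to $X$ on every strip whose height exceeds the growth bound of the group. The proof samples an orbit of the group and applies the definitions of type and cotype to a scalar Toeplitz matrix. It uses no Fourier multiplier theorem and no vector-valued Besov spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Consider a $C_{0}$-group $(U(s))_{s\in\R}$ with generator $-iA$ on a Banach space $X$. Its growth bound is
\[
\theta(U):=\inf\Big\{\theta\geq0\;\Big|\;\sup_{s\in\R}e^{-\theta\abs{s}}\norm{U(s)}<\infty\Big\}.
\]
If $\w>\theta(U)$, then every bounded holomorphic function $f$ on the strip
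\[
\St_{\w}:=\{z\in\C\mid\abs{\Imag(z)}<\w\}
\]
gives rise to a closed operator $f(A)$. On a Hilbert space all these operators are bounded, by a theorem of Boyadzhiev and deLaubenfels \cite{BdL94}. On other spaces one has to give something up. Haase \cite{Haase09} treated UMD spaces by imposing a Mikhlin-type condition on $f$, and Haase and Rozendaal \cite{HR16} obtained a counterpart of his result on the real interpolation spaces $D_{A}(\theta,r)=(X,D(A))_{\theta,r}$ for arbitrary $X$. The main theorem of Rozendaal's paper \cite{Rozendaal19} puts no further condition on $f$. Instead it allows a loss of regularity, which is measured by the type and cotype of $X$.

\begin{theorem}[{\cite[Theorem 1.1]{Rozendaal19}}]\label{thm:main}
Suppose that the Banach space $X$ has type $p\in[1,2]$ and cotype $q\in[2,\infty)$, that $(U(s))_{s\in\R}$ is a $C_{0}$-group on $X$ with generator $-iA$, and that $\w>\theta(U)$. Then there is a $C\geq0$ with the following property. If $f\in\Hinf$ and $x\in D_{A}(\frac1p-\frac1q,1)$, then $x\in D(f(A))$ and
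\[
\norm{f(A)x}_{X}\leq C\norm{f}_{\Hinf}\norm{x}_{D_{A}(\frac1p-\frac1q,1)}.
\]
\end{theorem}

The proof in \cite{Rozendaal19} factors $f(A)$, for decaying $f$, through a convolution operator from the Besov space $B^{1/p-1/q}_{p,1}(\R;X)$ to $L^{q}(\R;X)$. The factorization relies on the transference principle of \cite{Haase09} and on the description of $X$-valued Besov spaces by interpolation. The convolution operator is estimated by the multiplier theorem of Rozendaal and Veraar \cite{RV17}, which in turn depends on Littlewood--Paley decompositions and the theory of $\gamma$-radonifying operators. A convergence lemma then removes the decay assumption. The later survey \cite[Appendix A]{Rozendaal23} also proceeds through $(L^{p},L^{q})$ multipliers, and we know of no other approach.

The purpose of this article is to prove Theorem \ref{thm:main} without any of these results. We show directly that
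\begin{equation}\label{eq:key}
\norm{f(A)(1+iA/N)^{-2}}_{\La(X)}\leq C_{0}N^{\frac1p-\frac1q}\norm{f}_{\Hinf}
\end{equation}
for large $N\in\N$. To estimate $y=f(A)(1+iA/N)^{-2}x$, consider the $N$ vectors $U(n/N)y$ for $1\leq n\leq N$. Each has norm comparable to $\norm{y}$, so their $\ell^{q}$-norm is comparable to $N^{1/q}\norm{y}$. On the other hand, the Cauchy formula expresses these vectors, by means of $\ell^{2}$-bounded scalar matrices, in terms of samples of the exponentially damped orbit of $x$ on grids of mesh $1/N$. The $\ell^{p}$-norm of these samples is at most a multiple of $N^{1/p}\norm{x}$. An $\ell^{2}$-bounded matrix maps $\ell^{p}(X)$ to $\ell^{q}(X)$, and \eqref{eq:key} follows. The theorem is then obtained by summing a telescoping series.

Several of the ingredients have precedents. The fact about matrices just mentioned is classical. It combines type and cotype with the finite-dimensional ideal property of Gaussian sums (see \cite[Chapter 12]{DJT95}), in the spirit of Kwapie\'n's theorem \cite{Kwapien72}. Sampling on a shifted grid and integrating over the shift is the device that Kalton, van Neerven, Veraar and Weis apply to band-limited functions in \cite[Lemma 2.1]{KNVW08}. Our Lemma \ref{lem:sampling} is an elementary substitute for that lemma and for the band-limited multiplier estimate in \cite{RV17}. Recovering a vector from a piece of its orbit is the idea behind transference \cite{Calderon68,CW77}, and damped orbits are used in \cite{Haase09,Rozendaal19}. The telescoping argument is modelled on the description of real interpolation spaces by resolvents, which goes back to Komatsu \cite{Komatsu67}. None of these works is needed below. We take for granted only the definition of $f(A)$ and the Laplace transform formula for the resolvent of a generator.

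Section \ref{sec:background} contains the definitions, a formula for orbits and the lemma on matrices. We prove \eqref{eq:key} in Section \ref{sec:sampling} and Theorem \ref{thm:main} in Section \ref{sec:main}. The variants of the theorem in \cite{Rozendaal19} for UMD spaces, Banach lattices and operator-valued functions are not considered here.

\subsection{Notation and terminology}

All Banach spaces are complex, and $\N=\{1,2,\ldots\}$. The bounded operators on $X$ form the space $\La(X)$, and $R(z,A):=(z-A)^{-1}$. We write $\Hinf$ for the bounded holomorphic functions on $\St_{\w}$, and we abbreviate its supremum norm to $\norm{f}_{\infty}$. The norm $\norm{a}$ of a scalar matrix $a$ is its operator norm between $\ell^{2}$-spaces. A sum $\sum_{\pm}$ runs over the two choices of sign.

For $x\in X$ and $t>0$ put
\[
K(t,x):=\inf\{\norm{x-y}+t(\norm{y}+\norm{Ay})\mid y\in D(A)\},
\]
which is nondecreasing in $t$. For $\sigma\in[0,1)$, the space $D_{A}(\sigma,1)$ consists of those $x\in X$ for which the norm
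\[
\norm{x}_{\sigma,1}:=\int_{0}^{\infty}t^{-\sigma}K(t,x)\,\frac{\ud t}{t}
\]
is finite. As $K(t,x)=\norm{x}$ for $t\geq1$, one has $\norm{x}\leq\norm{x}_{\sigma,1}$ and $D_{A}(0,1)=\{0\}$.

\section{Functional calculus and Banach space geometry}\label{sec:background}

From now on $X$, $p$, $q$, $U$, $A$ and $\w$ are as in Theorem \ref{thm:main}, and $\sigma:=\frac1p-\frac1q\in[0,1)$. We fix $\alpha\in(\theta(U),\w)$, $\delta>0$ and $M\geq1$ such that
\begin{equation}\label{eq:growth}
e^{-\alpha\abs{s}}\norm{U(s)}\leq Me^{-\delta\abs{s}}\qquad(s\in\R).
\end{equation}

\subsection{Functional calculus}

We recall the definition of $f(A)$ from \cite[Chapter 4]{Haase06}. If $g\in\Hinf$ and $g(z)=O(\abs{z}^{-2})$ as $\abs{z}\to\infty$, then
\begin{equation}\label{eq:Cauchy}
g(A):=\frac{1}{2\pi i}\int_{\partial\St_{\alpha}}g(z)R(z,A)\,\ud z\in\La(X),
\end{equation}
where the lower line is traversed from left to right and the upper line from right to left. For an integer $N\geq2\w$ let
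\[
e_{N}(z):=(1+iz/N)^{-2}\qquad\text{and}\qquad J_{N}:=(1+iA/N)^{-1}.
\]
Then $e_{N}(A)=J_{N}^{2}$. For $f\in\Hinf$ one sets $f(A):=J_{N}^{-2}(fe_{N})(A)$ on its natural domain, and this is a closed operator which does not depend on $N$. Since $(fe_{N})(A)$ commutes with $J_{N}$,
\begin{equation}\label{eq:regularized}
f(A)J_{N}^{2}=(fe_{N})(A)\in\La(X).
\end{equation}

The resolvent of a semigroup generator is the Laplace transform of the semigroup \cite[Theorem II.1.10]{EN00}. Applied to $(U(\pm s))_{s\geq0}$, this says that
\begin{equation}\label{eq:Laplace}
R(\xi\pm i\alpha,A)x=\mp i\int_{\pm s>0}e^{is\xi}e^{-\alpha\abs{s}}U(s)x\,\ud s\qquad(\xi\in\R,\ x\in X).
\end{equation}
Likewise $J_{N}x=\int_{0}^{\infty}Ne^{-Ns}U(s)x\,\ud s$, so $\norm{J_{N}}\leq2M$ and $J_{N}x\to x$ as $N\to\infty$.

\begin{lemma}\label{lem:orbit}
Let $g$ be as in \eqref{eq:Cauchy}, and put $k_{b}(s):=\frac{1}{2\pi}\int_{\R}g(\xi+ib)e^{is\xi}\,\ud\xi$ for $b\in(-\w,\w)$ and $s\in\R$. Then
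\[
U(t)g(A)x=\sum_{\pm}e^{\pm\alpha t}\int_{\pm s>0}k_{\pm\alpha}(s-t)\,e^{-\alpha\abs{s}}U(s)x\,\ud s\qquad(t\in\R,\ x\in X).
\]
\end{lemma}

\begin{proof}
For $t=0$, insert \eqref{eq:Laplace} into \eqref{eq:Cauchy} and use Fubini's theorem. By Cauchy's theorem $k_{b}(s)=e^{bs}k_{0}(s)$. Hence for general $t$ the right-hand side equals
\[
\int_{\R}k_{0}(s-t)U(s)x\,\ud s=U(t)\int_{\R}k_{0}(s)U(s)x\,\ud s,
\]
which is $U(t)$ applied to its value at $t=0$.
\end{proof}

\subsection{Matrices and Banach space geometry}

Let $\gamma_{1},\gamma_{2},\ldots$ be independent standard complex Gaussian variables. As in \cite{Rozendaal19}, we use the Gaussian form of type and cotype.

\begin{definition}\label{def:type}
The space $X$ has \emph{type} $p$ and \emph{cotype} $q$ if there are constants $\tau_{p,X},c_{q,X}>0$ such that all finite sequences $(x_{j})$ in $X$ satisfy
\[
\frac{1}{c_{q,X}}\Big(\sum_{j}\norm{x_{j}}^{q}\Big)^{1/q}\leq\Big(\Ex\Big\|\sum_{j}\gamma_{j}x_{j}\Big\|^{2}\Big)^{1/2}\leq\tau_{p,X}\Big(\sum_{j}\norm{x_{j}}^{p}\Big)^{1/p}.
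\]
\end{definition}

The geometry of $X$ enters only through the following classical lemma.

\begin{lemma}\label{lem:matrix}
Let $a=(a_{nj})$ be a finite scalar matrix, let $x_{j}\in X$, and put $y_{n}:=\sum_{j}a_{nj}x_{j}$. Then
\[
\Big(\sum_{n}\norm{y_{n}}^{q}\Big)^{1/q}\leq\tau_{p,X}c_{q,X}\norm{a}\Big(\sum_{j}\norm{x_{j}}^{p}\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
We may assume that $\norm{a}=1$. Put $b:=(I-a^{*}a)^{1/2}$, and let $\gamma$ and $\gamma'$ be independent standard Gaussian row vectors, indexed by the rows and by the columns of $a$ respectively. Because $a^{*}a+b^{*}b=I$, the vector $\gamma a+\gamma'b$ is again standard Gaussian. Its conditional expectation given $\gamma$ is $\gamma a$. Jensen's inequality therefore gives
\[
\Ex\Big\|\sum_{n}\gamma_{n}y_{n}\Big\|^{2}
=\Ex\Big\|\sum_{j}(\gamma a)_{j}x_{j}\Big\|^{2}
\leq\Ex\Big\|\sum_{j}(\gamma a+\gamma'b)_{j}x_{j}\Big\|^{2}.
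\]
Now use cotype $q$ on the left and type $p$ on the right.
\end{proof}

\section{Sampling estimates}\label{sec:sampling}

We first estimate integrals of the kind that appear in Lemma \ref{lem:orbit} at $N$ equally spaced times, and then deduce \eqref{eq:key}.

\begin{lemma}\label{lem:sampling}
Let $N\in\N$, and let $m:\R\to\C$ and $F:\R\to X$ be piecewise continuous functions with
\[
\abs{m(\xi)}\leq\frac{1}{1+(\xi/N)^{2}}\qquad\text{and}\qquad\norm{F(s)}\leq e^{-\delta\abs{s}}\qquad(\xi,s\in\R).
\]
Put $k(s):=\frac{1}{2\pi}\int_{\R}m(\xi)e^{is\xi}\,\ud\xi$ and $G(t):=\int_{\R}k(s-t)F(s)\,\ud s$. Then
\[
\Big(\sum_{n=1}^{N}\norm{G(n/N)}^{q}\Big)^{1/q}\leq4(1+\delta^{-1})\,\tau_{p,X}c_{q,X}\,N^{1/p}.
\]
\end{lemma}

\begin{proof}
The integral defining $G$ converges absolutely, since $k$ is bounded. Substituting $s=(j+u)/N$ with $j\in\Z$ and $u\in[0,1)$, we find
\begin{equation}\label{eq:samples}
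G(n/N)=\int_{0}^{1}\sum_{j\in\Z}a_{nj}(u)F\Big(\frac{j+u}{N}\Big)\,\ud u,
\end{equation}
where
\[
a_{nj}(u):=\frac1N\,k\Big(\frac{j+u-n}{N}\Big)=\frac{1}{2\pi}\int_{\R}m(N\eta)e^{i(j+u-n)\eta}\,\ud\eta.
\]

Fix $u$. Each finite section of the matrix $(a_{nj}(u))$ has norm at most $2$. Indeed, for finitely supported scalar sequences $v$ and $w$, put $V(\eta):=\sum_{n}v_{n}e^{-in\eta}$ and $W(\eta):=\sum_{j}w_{j}e^{ij\eta}$. These functions are $2\pi$-periodic, and for $\abs{\eta}\leq\pi$ we have $\sum_{l\in\Z}(1+(\eta+2\pi l)^{2})^{-1}\leq1+2\sum_{l\geq1}(\pi l)^{-2}\leq2$. Hence, by the Cauchy--Schwarz inequality and Parseval's identity,
\[
\Big|\sum_{n,j}v_{n}a_{nj}(u)w_{j}\Big|
\leq\frac{1}{2\pi}\int_{\R}\frac{\abs{VW}}{1+\eta^{2}}\,\ud\eta
\leq\frac{2}{2\pi}\int_{-\pi}^{\pi}\abs{VW}\,\ud\eta
\leq2\norm{v}_{\ell^{2}}\norm{w}_{\ell^{2}}.
\]
The samples of $F$ satisfy
\[
\sum_{j\in\Z}\Big\|F\Big(\frac{j+u}{N}\Big)\Big\|^{p}\leq2\sum_{j=0}^{\infty}e^{-\delta j/N}\leq2(1+\delta^{-1})N.
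\]
Apply Lemma \ref{lem:matrix} to the section with $1\leq n\leq N$ and $\abs{j}\leq L$, and let $L\to\infty$. This shows that the $\ell^{q}$-norm over $1\leq n\leq N$ of the integrand in \eqref{eq:samples} is at most $4(1+\delta^{-1})\tau_{p,X}c_{q,X}N^{1/p}$. By Minkowski's inequality, the integral over $u$ obeys the same bound.
\end{proof}

\begin{proposition}\label{prop:key}
Put $C_{0}:=32(1+\delta^{-1})e^{2\alpha}M^{2}\tau_{p,X}c_{q,X}$. Then
\[
\norm{f(A)J_{N}^{2}}_{\La(X)}\leq C_{0}N^{\sigma}\norm{f}_{\infty}
\]
for every $f\in\Hinf$ and every integer $N\geq2\w$.
\end{proposition}

\begin{proof}
Assume that $\norm{f}_{\infty}\leq1$, and take $x\in X$ with $\norm{x}\leq1$. Put $g:=fe_{N}$ and $y:=f(A)J_{N}^{2}x$, so that $y=g(A)x$ by \eqref{eq:regularized}. As $\alpha/N\leq\frac12$,
\[
\abs{g(\xi\pm i\alpha)}\leq\frac{1}{(1\mp\alpha/N)^{2}+(\xi/N)^{2}}\leq\frac{4}{1+(\xi/N)^{2}}\qquad(\xi\in\R).
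\]
Together with \eqref{eq:growth}, this shows that Lemma \ref{lem:sampling} applies to
\[
m_{\pm}(\xi):=\tfrac14g(\xi\pm i\alpha)\qquad\text{and}\qquad F_{\pm}(s):=\tfrac1M\mathbf{1}_{\{\pm s>0\}}e^{-\alpha\abs{s}}U(s)x.
\]
Let $G_{\pm}$ be the associated functions. Lemma \ref{lem:orbit} says that $U(t)y=4M\sum_{\pm}e^{\pm\alpha t}G_{\pm}(t)$. Therefore
\[
\norm{y}\leq\norm{U(-t)}\,\norm{U(t)y}\leq4e^{2\alpha}M^{2}\big(\norm{G_{+}(t)}+\norm{G_{-}(t)}\big)\qquad(0\leq t\leq1).
\]
Take the $\ell^{q}$-norm over $t=\frac1N,\frac2N,\ldots,1$. By Lemma \ref{lem:sampling}, $N^{1/q}\norm{y}\leq C_{0}N^{1/p}$.
\end{proof}

\section{The main result for $C_{0}$-groups}\label{sec:main}

It remains to sum the estimates of Proposition \ref{prop:key} along a geometric sequence.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in\Hinf$ and $x\in D_{A}(\sigma,1)$, and let $N\geq2\w$ be an integer. We have $\norm{I-J_{N}}\leq3M$, and $(I-J_{N})y=\frac{i}{N}J_{N}Ay$ for $y\in D(A)$. Hence
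\begin{equation}\label{eq:K}
\norm{(I-J_{N})x}\leq3MK(1/N,x).
\end{equation}
By the resolvent identity, $J_{2N}-J_{N}=\frac12J_{2N}(I-J_{N})=J_{N}(I-J_{2N})$. Multiplying by $J_{2N}+J_{N}$ gives
\[
J_{2N}^{2}-J_{N}^{2}=\tfrac12J_{2N}^{2}(I-J_{N})+J_{N}^{2}(I-J_{2N}).
\]
We apply Proposition \ref{prop:key} and \eqref{eq:K} to each of the two terms. Since $\sigma\leq1$ and $K(\cdot,x)$ is nondecreasing, this yields
\begin{align*}
\norm{f(A)J_{2N}^{2}x-f(A)J_{N}^{2}x}
&\leq6MC_{0}\norm{f}_{\infty}N^{\sigma}K(1/N,x)\\
&\leq24MC_{0}\norm{f}_{\infty}\int_{1/N}^{2/N}t^{-\sigma}K(t,x)\,\frac{\ud t}{t}.
\end{align*}
Now let $N_{l}:=2^{l}\lceil2\w\rceil$ and $x_{l}:=J_{N_{l}}^{2}x$ for $l\geq0$. The intervals $(1/N_{l},2/N_{l})$ are disjoint, so
\[
\norm{f(A)x_{0}}+\sum_{l=0}^{\infty}\norm{f(A)x_{l+1}-f(A)x_{l}}\leq C_{0}(N_{0}^{\sigma}+24M)\norm{f}_{\infty}\norm{x}_{\sigma,1}.
\]
Thus $(f(A)x_{l})_{l\geq0}$ converges, and the norm of its limit is bounded by the right-hand side. Since $x_{l}\to x$ and $f(A)$ is closed, $x$ lies in $D(f(A))$ and the limit is $f(A)x$. This proves the theorem with $C=C_{0}(N_{0}^{\sigma}+24M)$.
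\end{proof}

\begin{remark}\label{rem:constant}
The constant $C$ involves the group only through \eqref{eq:growth}, and the space only through the factor $\tau_{p,X}c_{q,X}$. So the proof also gives the uniformity of this constant noted in \cite[Remark 4.4]{Rozendaal19}.
\end{remark}

\begin{remark}\label{rem:Hilbert}
For $p=q=2$ Theorem \ref{thm:main} is vacuous, because $D_{A}(0,1)=\{0\}$. In this case Proposition \ref{prop:key} yields the theorem of Boyadzhiev and deLaubenfels. Indeed, for $x\in D(f(A))$,
\[
\norm{f(A)x}=\lim_{N\to\infty}\norm{J_{N}^{2}f(A)x}=\lim_{N\to\infty}\norm{f(A)J_{N}^{2}x}\leq C_{0}\norm{f}_{\infty}\norm{x}.
\]
The closed operator $f(A)$ is densely defined by \eqref{eq:regularized}, so it belongs to $\La(X)$ and has norm at most $C_{0}\norm{f}_{\infty}$.
\end{remark}

\end{document}
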